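\documentclass{amsart}
\usepackage{amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Vol}{\operatorname{Vol}}

\begin{document}
\title[A short proof of Murakami's volume formulas]{A short proof of Murakami's volume formulas for a spherical tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof, with every calculation done by hand, of Murakami's two dilogarithm formulas for the volume of a spherical tetrahedron. The quadratic equation in these formulas says that two vectors in a plane are linearly dependent, and squaring this relation produces the edge length required by Schl\"afli's formula.
\end{abstract}
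\maketitle

\section*{Introduction}
Dilogarithm formulas for the volume of a general hyperbolic tetrahedron were found by Cho and Kim \cite{CK}, Murakami and Yano \cite{MY}, and Murakami and Ushijima \cite{MU}; see \cite{DM} for an integral form. Ushijima \cite{U} proved the Murakami--Yano formula by comparing its differential with Schl\"afli's, and Murakami \cite{M} used this method to obtain formulas for all spherical tetrahedra. The main step in both proofs is to insert a root of a quadratic equation in six parameters into a rational function, and to identify the result with an expression in the cofactors of the Gram matrix. Both papers record only the outcome of this large computation. There are geometric proofs by dissection into ideal tetrahedra \cite{DL}, \cite{Mo}, but they take place in hyperbolic space. Rudenko \cite{R} explains the trigonometry behind the quadratic equation by means of rational elliptic surfaces.

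Here we prove the two formulas of \cite{M}, recalled as Theorems \ref{thm:angles} and \ref{thm:lengths}, without that computation. It is replaced by Lemma \ref{lem:key}, where the quadratic equation is read as a linear relation between two vectors and this relation is squared. The same lemma keeps the roots off the unit circle. As a result we need no evaluation of the discriminant, no cofactor identities, and none of the sixteen auxiliary dilogarithms of \cite{M}. We also show that the denominator $q_2$ in the formulas never vanishes, which is left implicit there. The only theorem we quote is Schl\"afli's formula.

From \cite{M} we keep the general plan: differentiate, fix the constants at the right-angled tetrahedron, and pass to edge lengths by duality. The regrouping of parameters in Lemma \ref{lem:length} is an algebraic form of Ivory's lemma on confocal conics, and was suggested by Akopyan and Izmestiev's proof \cite{AI} of the Regge symmetry.

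\section{Volume formulas}
\subsection{The formula in dihedral angles}
Let $T$ be a tetrahedron in the unit sphere $S^3$. Number its edges so that $e_1,e_2,e_3$ share a vertex and $e_{j+3}$ is opposite to $e_j$. Write $\theta_j, l_j\in(0,\pi)$ for the dihedral angle and the length of $e_j$, and put $a_j=e^{i\theta_j}$ and
\begin{align*}
x_1&=-a_1a_2a_3, & x_2&=-a_1a_5a_6, & x_3&=-a_2a_4a_6, & x_4&=-a_3a_4a_5,\\
y_1&=a_1a_2a_4a_5, & y_2&=a_1a_3a_4a_6, & y_3&=a_2a_3a_5a_6, & y_4&=1.
\end{align*}
For $|z|<1$, let $\Li(z)=\sum_{m\ge1}z^m/m^2$ and
\[
L(a_1,\dots,a_6,z)=\frac12\sum_{k=1}^4\bigl(\Li(z/y_k)-\Li(z/x_k)\bigr)-\frac12\sum_{j=1}^3\theta_j\theta_{j+3}.
\]
Logarithms are principal, so that $z\Li'(z)=-\log(1-z)$. Finally, set
\begin{gather*}
q_0=a_1a_4+a_2a_5+a_3a_6+a_1a_2a_6+a_1a_3a_5+a_2a_3a_4+a_4a_5a_6+a_1a_2\cdots a_6,\\
q_1=4\sum_{j=1}^3\sin\theta_j\sin\theta_{j+3},\qquad q_2=\overline{q_0},\qquad
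z_0=\frac{-q_1+\sqrt{q_1^2-4q_0q_2}}{2q_2}.
\end{gather*}
Lemma \ref{lem:root} will show that $z_0$ is well defined and that $|z_0|<1$.

\begin{theorem}[Murakami]\label{thm:angles}
Every spherical tetrahedron $T$ satisfies, modulo $2\pi^2$,
\[
\Vol(T)\equiv-\Real L(a_1,\dots,a_6,z_0)+\pi\Bigl(\arg(-q_2)+\frac12\sum_{j=1}^6\theta_j\Bigr)-\frac32\pi^2 .
\]
\end{theorem}

\subsection{The formula in edge lengths}
Let $\widetilde L(l_1,\dots,l_6,z)$, $\widetilde q_2$ and $\widetilde z_0$ be the results of replacing each $\theta_j$ by $\pi-l_{j\pm3}$ in $L$, $q_2$ and $z_0$, where $j\pm3$ is the index of the edge opposite to $e_j$.

\begin{theorem}[Murakami]\label{thm:lengths}
Every spherical tetrahedron $T$ satisfies, modulo $2\pi^2$,
\[
\Vol(T)\equiv\Real\widetilde L(l_1,\dots,l_6,\widetilde z_0)-\pi\arg(-\widetilde q_2)
-\sum_{j=1}^6 l_j\left.\frac{\partial\Real\widetilde L}{\partial l_j}\right|_{z=\widetilde z_0}-\frac12\pi^2 .
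\]
\end{theorem}

Here and below, partial derivatives are taken before a value is substituted for $z$.

\section{Proof of the formulas}
\subsection{Normal vectors}
Write $T=\{p\in S^3\mid p\cdot n_k\ge0,\ k=1,\dots,4\}$, where the inward unit normals $n_k$ form a basis of $\mathbb R^4$ and are numbered so that
\[
(n_k\cdot n_m)=
\begin{pmatrix}
1 & -\cos \theta_1 & -\cos \theta_2 & -\cos\theta_6 \\
-\cos\theta_1 & 1 & -\cos\theta_3 & -\cos\theta_5 \\
-\cos\theta_2 & -\cos\theta_3 & 1 & -\cos\theta_4 \\
-\cos\theta_6 & -\cos\theta_5 & -\cos\theta_4 & 1
\end{pmatrix}.
\]
The set $D_s\subset(0,\pi)^6$ of dihedral angles of spherical tetrahedra is the set on which this matrix is positive definite. It is open, and it is connected because it is convex in the coordinates $\cos\theta_j$.

Define $h,\alpha,\beta,\gamma,\delta$ by
\[
\theta_1=2h,\quad \theta_2=\alpha+\beta,\quad\theta_3=\alpha-\beta,\quad
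\theta_6=\gamma+\delta,\quad\theta_5=\gamma-\delta .
\]
In the plane $E$ spanned by $n_1,n_2$, choose orthonormal coordinates in which $n_1=(\cos h,-\sin h)$ and $n_2=(-\cos h,-\sin h)$. Put
\[
v(r,s)=\Bigl(\frac{\sin r\sin s}{\cos h},\ \frac{\cos r\cos s}{\sin h}\Bigr)\in E,
\qquad f(r)=\frac{\cos^2r-\sin^2h}{\sin h\cos h}.
\]
Then
\begin{gather}
n_1\cdot v(r,s)=-\cos(r+s),\qquad n_2\cdot v(r,s)=-\cos(r-s),\label{eq:nv}\\
|v(r,s)|^2=1+f(r)f(s).\label{eq:norm}
\end{gather}
Indeed, with $R=\cos^2r$, $S=\cos^2s$ and $H=\sin^2h$, both sides of \eqref{eq:norm} become $H-HR-HS+RS$ when multiplied by $H(1-H)$.

\begin{lemma}\label{lem:length}
The numbers $A=f(\alpha)f(\gamma)$ and $B=f(\beta)f(\delta)$ are positive, and
\[
\cos\theta_4+v(\alpha,\gamma)\cdot v(\beta,\delta)=\sqrt{AB}\,\cos l_1 .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:nv}, we have $n_3=v(\alpha,\beta)+w_3$ and $n_4=v(\gamma,\delta)+w_4$, where $w_3,w_4$ form a basis of $E^\perp$. By \eqref{eq:norm},
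\[
|w_3|^2=-f(\alpha)f(\beta),\qquad |w_4|^2=-f(\gamma)f(\delta).
\]
As $\cos^2\beta-\cos^2\alpha=\sin\theta_2\sin\theta_3>0$, this gives $f(\alpha)<0<f(\beta)$, and likewise $f(\gamma)<0<f(\delta)$. Hence $A,B>0$ and $|w_3||w_4|=\sqrt{AB}$.

The edge $e_1$ is the arc of the unit circle of $E^\perp$ on which $p\cdot w_3\ge0$ and $p\cdot w_4\ge0$. So the angle between $w_3$ and $w_4$ is $\pi-l_1$, and
\[
-\cos\theta_4=n_3\cdot n_4=v(\alpha,\beta)\cdot v(\gamma,\delta)-\sqrt{AB}\,\cos l_1 .
\]
By the definition of $v$, the product $v(\alpha,\beta)\cdot v(\gamma,\delta)$ is symmetric in its four arguments, so we may exchange $\beta$ and $\gamma$ in it.
\end{proof}

\subsection{The quadratic equation and its roots}
Let $Q(z)=q_2z^2+q_1z+q_0$ and $a=a_1a_2\cdots a_6$. We first check the identity from which $Q$ originates:
\begin{equation}\label{eq:Q}
\prod_{k=1}^4(z-x_k)-\prod_{k=1}^4(z-y_k)=a\,z\,Q(z).
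\end{equation}
Let $\sigma_m$ be the $m$-th elementary symmetric function. The definitions give $\sigma_4(x)=\sigma_4(y)=a^2$ and, term by term, $\sigma_1(y)-\sigma_1(x)=aq_2$. For numbers of modulus one $\sigma_3=\sigma_4\overline{\sigma_1}$, so $\sigma_3(y)-\sigma_3(x)=aq_0$. The six terms of $\sigma_2(x)$ are $a(a_j/a_{j+3})^{\pm1}$ and those of $\sigma_2(y)$ are $a(a_ja_{j+3})^{\pm1}$, $j=1,2,3$, so $\sigma_2(x)-\sigma_2(y)=aq_1$. This proves \eqref{eq:Q}.

The next lemma is the main step.

\begin{lemma}\label{lem:key}
If $z\ne0$ and $Q(z)=0$, then $|z|\neq1$ and, for one choice of sign,
\begin{equation}\label{eq:key}
-a_4\,\frac{(1-z/y_1)(1-z/y_2)}{(1-z/x_1)(1-z/x_2)}=\sqrt{B/A}\;e^{\pm il_1}.
\end{equation}
\end{lemma}
\begin{proof}
Put $c=e^{i(\alpha+\gamma)}$ and write $z=ce^{it}$ with $t\in\mathbb C$. Extend the dot product bilinearly to $E\otimes\mathbb C$, let $u(t)=(\cos(t-h),\sin(t-h))$, and consider the vectors
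\[
X=u(t)+v(\alpha,\gamma),\qquad Y=u(t-\theta_4)-v(\beta,\delta).
\]
Note that $n_1\cdot u(t)=\cos t$, $n_2\cdot u(t)=-\cos(t-\theta_1)$ and $u(t)\cdot u(t')=\cos(t-t')$.

The numbers $x_k,y_k$ fall into four pairs:
\begin{align*}
y_3,y_4&=c\,e^{\pm i(\alpha+\gamma)}, & x_1,x_2&=-c\,a_1e^{\pm i(\alpha-\gamma)},\\
x_3,x_4&=-c\,a_4e^{\pm i(\beta+\delta)}, & y_1,y_2&=c\,a_1a_4e^{\pm i(\beta-\delta)}.
\end{align*}
Apply $(z-be^{is})(z-be^{-is})=bz\,(z/b+b/z-2\cos s)$ to each pair. With $\kappa=2cz$ and \eqref{eq:nv}, we obtain
\begin{align*}
(z-y_3)(z-y_4)/\kappa&=\cos t-\cos(\alpha+\gamma)=n_1\cdot X,\\
(z-x_1)(z-x_2)/(\kappa a_1)&=\cos(t-\theta_1)+\cos(\alpha-\gamma)=-n_2\cdot X,\\
(z-x_3)(z-x_4)/(\kappa a_4)&=\cos(t-\theta_4)+\cos(\beta+\delta)=n_1\cdot Y,\\
(z-y_1)(z-y_2)/(\kappa a_1a_4)&=\cos(t-\theta_1-\theta_4)-\cos(\beta-\delta)=-n_2\cdot Y.
\end{align*}
By \eqref{eq:Q}, the equation $Q(z)=0$ now reads $(n_1\cdot X)(n_2\cdot Y)=(n_2\cdot X)(n_1\cdot Y)$. Thus $X$ and $Y$ are linearly dependent. Take any nontrivial relation $\lambda X+\mu Y=0$, that is,
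\[
\lambda\,u(t)+\mu\,u(t-\theta_4)=\mu\,v(\beta,\delta)-\lambda\,v(\alpha,\gamma).
\]
Taking the dot product of each side with itself eliminates $t$. By \eqref{eq:norm}, we get
\[
\lambda^2+2\lambda\mu\cos\theta_4+\mu^2
=(1+A)\lambda^2-2\lambda\mu\;v(\alpha,\gamma)\cdot v(\beta,\delta)+(1+B)\mu^2,
\]
and Lemma \ref{lem:length} turns this into
\[
A\lambda^2-2\lambda\mu\sqrt{AB}\,\cos l_1+B\mu^2=0 .
\]
Hence $\mu\ne0$ and $\lambda/\mu=\sqrt{B/A}\,e^{\pm il_1}$, which is not real.

If $|z|=1$, then $t$, $X$ and $Y$ would be real, and we could have chosen $\lambda,\mu$ real. So $|z|\ne1$. In particular $z\ne x_1,x_2$, so $n_2\cdot X\ne0$ and $\lambda/\mu=-(n_2\cdot Y)/(n_2\cdot X)$. This is the left side of \eqref{eq:key}, because $y_1y_2=a_4^2x_1x_2$.
\end{proof}

All branches and constants will be read off at the tetrahedron $T_{\pi/2}$ cut out by the positive orthant. There $\theta_j=l_j=\pi/2$, $x_k=i$, $y_k=1$, $q_0=-4-4i$ and $q_1=12$, so
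\begin{equation}\label{eq:base}
z_0=\frac{1+i}2,\qquad 1-\frac{z_0}{x_k}=\frac{1+i}2,\qquad 1-\frac{z_0}{y_k}=\frac{1-i}2\qquad\text{at }T_{\pi/2}.
\end{equation}

\begin{lemma}\label{lem:root}
On $D_s$ we have $q_1>2|q_2|>0$. The function $z_0$ is smooth, and
\[
0<|z_0|<1,\qquad \arg z_0\equiv-\arg(-q_2)\pmod{2\pi},\qquad
z_0\left.\frac{\partial L}{\partial z}\right|_{z=z_0}=\pi i .
\]
\end{lemma}
\begin{proof}
On the unit circle, $Q(z)/z=q_1+2\Real(q_2z)$ has no zero by Lemma \ref{lem:key}. Since $q_1>0$, it follows that $q_1>2|q_2|$. Therefore
\[
\zeta=\frac{-2q_0}{q_1+\sqrt{q_1^2-4q_0q_2}}
\]
is smooth on $D_s$ and $|\zeta|<1$. It is a root of $Q$, and it equals $z_0$ wherever $q_2\ne0$. By \eqref{eq:Q} and $\prod x_k=\prod y_k$, the exponential of
\[
2z\frac{\partial L}{\partial z}=\sum_{k=1}^4\bigl(\log(1-z/x_k)-\log(1-z/y_k)\bigr)
\]
equals $1$ at $z=\zeta$. The value of this sum at $\zeta$ is thus a continuous function $D_s\to2\pi i\mathbb Z$, and by \eqref{eq:base} it is always $2\pi i$. The sum vanishes at $z=0$, so $\zeta\ne0$. Hence $q_2\ne0$, and $z_0=\zeta$ is a positive multiple of $-\overline{q_2}$.
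\end{proof}

\begin{prop}\label{prop:derivative}
For $j=1,\dots,6$, we have
$\displaystyle\left.\frac{\partial\Real L}{\partial\theta_j}\right|_{z=z_0}=\frac{\pi-l_j}2$.
\end{prop}
\begin{proof}
Relabelling the vertices of $T$ permutes the $x_k$, the $y_k$ and the pairs of opposite edges. It therefore preserves $L$, $Q$ and $z_0$, and we may assume $j=1$. Consider the continuous function
\[
\omega=\pi-2\left.\frac{\partial\Real L}{\partial\theta_1}\right|_{z=z_0}
=\pi+\theta_4+\Imag\sum_{k=1}^2\bigl(\log(1-z_0/y_k)-\log(1-z_0/x_k)\bigr)
\]
on $D_s$. It is an argument of the left side of \eqref{eq:key} at $z=z_0$, so $\cos\omega=\cos l_1$. In particular $\omega$ never lies in $\pi\mathbb Z$. By \eqref{eq:base}, $\omega=\pi/2$ at $T_{\pi/2}$. Hence $0<\omega<\pi$ throughout $D_s$, and $\omega=l_1$.
\end{proof}

\subsection{Proof of the formula in dihedral angles}
Schl\"afli's formula (see \cite{Mi}) states that $\Vol$ is a smooth function on $D_s$ with
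\begin{equation}\label{eq:schlafli}
d\Vol=\frac12\sum_{j=1}^6l_j\,d\theta_j .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:angles}]
By Lemma \ref{lem:root}, the right side of the formula is a smooth map $F\colon D_s\to\mathbb R/2\pi^2\mathbb Z$. The chain rule, Proposition \ref{prop:derivative} and Lemma \ref{lem:root} give
\begin{align*}
d\bigl(\Real L(a_1,\dots,a_6,z_0)\bigr)
&=\sum_{j=1}^6\frac{\pi-l_j}2\,d\theta_j+\Real\Bigl(\pi i\,\frac{dz_0}{z_0}\Bigr)\\
&=\sum_{j=1}^6\frac{\pi-l_j}2\,d\theta_j+\pi\,d\arg(-q_2).
\end{align*}
Thus $dF=\frac12\sum l_j\,d\theta_j$, and $F-\Vol$ is constant by \eqref{eq:schlafli}. At $T_{\pi/2}$ the numbers $z_0/x_k$ and $z_0/y_k$ are complex conjugates, so the dilogarithms cancel in $\Real L$, and
\[
F=\frac{3\pi^2}8+\pi\Bigl(-\frac\pi4+\frac{3\pi}2\Bigr)-\frac{3\pi^2}2=\frac{\pi^2}8 .
\]
This equals $\Vol(S^3)/16=\Vol(T_{\pi/2})$, so the constant is zero.
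\end{proof}

\subsection{Proof of the formula in edge lengths}
Let $p_k$ be the vertex of $T$ opposite to the face with normal $n_k$. The dual tetrahedron $T^*$ has inward normals $-p_k$ and vertices $-n_k$. Its angles and lengths are therefore $\theta_j^*=\pi-l_{j\pm3}$ and $l_j^*=\pi-\theta_{j\pm3}$. We use the classical relation \cite[p.~294]{Mi}
\begin{equation}\label{eq:dual}
\Vol(T)+\Vol(T^*)+\frac12\sum_{j=1}^6l_j(\pi-\theta_j)=\pi^2 .
\end{equation}
It holds because the left side has zero differential by \eqref{eq:schlafli} and equals $\pi^2$ at $T_{\pi/2}$.

\begin{proof}[Proof of Theorem \ref{thm:lengths}]
Insert Theorem \ref{thm:angles} for $T^*$ into \eqref{eq:dual}. The result is
\[
\Vol(T)\equiv\Real\widetilde L(l_1,\dots,l_6,\widetilde z_0)-\pi\arg(-\widetilde q_2)+\frac12\sum_{j=1}^6l_j\theta_j-\frac12\pi^2\pmod{2\pi^2}.
\]
Proposition \ref{prop:derivative} for $T^*$ shows that $\partial\Real\widetilde L/\partial l_j=-(\pi-l^*_{j\pm3})/2=-\theta_j/2$ at $z=\widetilde z_0$, which gives the stated formula.
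\end{proof}

\end{document}
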